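\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\def\QQ{\mathbf Q}
\def\AA{\mathbb A}
\def\PP{\mathbb P}
\def\cO{\mathcal O}
\def\cA{\mathcal A}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\cX{\mathcal X}
\def\tor{\mathrm{tor}}
\def\red{\mathrm{red}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Br}{\operatorname{Br}}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}

\begin{document}
\title{Universal Stacky Reduction of Proper Morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Molcho showed that a proper toroidal morphism can be made flat with reduced fibers, in a universal way, by a stacky modification of the base. We remove the toroidal hypothesis. For a proper morphism with geometrically normal generic fiber, in any characteristic, there is a universal base over which the normalized pullback is flat with reduced fibers. In characteristic $0$ there is a reduction which is universal among all modifications of the pullback, and which is smooth at the generic points of every fiber. For toroidal morphisms both agree with Molcho's. We show by examples that flatness and full universality cannot be combined in general, and that the second result fails in every positive characteristic.
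\end{abstract}
\maketitle

\section{Introduction}

Semistable reduction over a curve \cite{KKMS} was extended to bases of any dimension, in characteristic $0$, by Abramovich and Karu \cite{AK} in a weak form and by Adiprasito, Liu and Temkin \cite{ALT} in full. These results alter the base, and the alteration depends on choices. Molcho \cite{Mol} found that, for a proper surjective log smooth morphism $X\to S$ of toroidal embeddings, there is a best weak reduction once stacks are allowed. Call a morphism \emph{weakly semistable} if it is flat with geometrically reduced fibers. He constructs a weakly semistable family of stacks over $X\to S$ which receives a unique map from every weakly semistable modification of the pullback of $X$ to a toroidal alteration of $S$. For morphisms which are not toroidal, Abramovich, Temkin and W{\l}odarczyk \cite{ATW20,ATW25} have since given a functorial reduction to the toroidal case in characteristic $0$, and Rydh \cite{Ryd} has given functorial flattening and \'etalification by blowups. These procedures are canonical, but they do not produce a terminal object.

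In this paper we determine what remains of the universal property when no toroidal structure is present. Throughout, $S$ is a normal integral excellent scheme, and $X\to S$ is a proper morphism of schemes whose generic fiber is geometrically normal of pure dimension $d$. In characteristic $0$, every proper surjective morphism of normal varieties qualifies. A \emph{test scheme} is a normal integral excellent scheme $T$ with a dominant map to $S$. We write $X^T$ for the normalization of the closure of the generic fiber in $X\times_ST$, and we consider diagrams
\[
\xymatrix{Y\ar[r]\ar[d]&X\ar[d]\\ T\ar[r]&S}
\]
in which $Y$ is a modification of $X^T$. We call $Y\to T$ a \emph{model}. A morphism is \emph{densely smooth} if its smooth locus is dense in every fiber. Weakly semistable morphisms are densely smooth. Finally, a \emph{stacky modification} of $S$ is a normal irreducible algebraic stack, proper with finite diagonal over $S$, which maps isomorphically to $S$ over a dense open subset.

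\begin{theorem}[Universal Weak Semistable Reduction]\label{thm:A}
There is a stacky modification $\cS\to S$, with $\cX=X^{\cS}\to\cS$ representable and weakly semistable, which has the following properties.
\begin{enumerate}
\item A test scheme $T$ lifts to $\cS$ if and only if $X^T\to T$ is weakly semistable. The lift is unique, and $X^T=\cX\times_{\cS}T$.
\item Every densely smooth model $Y\to T$ factors uniquely through $\cX\to\cS$ in each of the following cases:
\begin{enumerate}
\item $X\to S$ is a log smooth morphism of toroidal embeddings. In this case $\cX\to\cS$ is the family of \cite{Mol}.
\item For some alteration $B\to S$, the family $X^B\to B$ is weakly semistable and its geometric fibers are weakly normal and $S_2$. This holds if $d=0$.
\item For some finite alteration $B\to S$, the family $X^B\to B$ is weakly semistable. This holds if $\dim S=1$.
\end{enumerate}
\end{enumerate}
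\end{theorem}

There is no restriction on the characteristic here. Case (a) shows that Molcho's family is universal among all models, toroidal or not, and even among models which are not flat. Our main result is that in characteristic $0$ a family with this strong universal property exists for every $X\to S$.

\begin{theorem}[Universal Reduction for Arbitrary Models]\label{thm:B}
Suppose that $S$ is a $\QQ$-scheme. Then there is a commutative diagram
\[
\xymatrix{\cX^\circ\ar[r]\ar[d]&X\ar[d]\\ \cS^\circ\ar[r]&S}
\]
where $\cS^\circ$ is a Deligne--Mumford stacky modification and $\cX^\circ=X^{\cS^\circ}\to\cS^\circ$ is representable and densely smooth, such that every densely smooth model $Y\to T$ factors uniquely through $\cX^\circ\to\cS^\circ$. In particular, every weakly semistable model does. Moreover, $\cX^\circ\times_{\cS^\circ}T\to T$ is densely smooth, and its normalization is $X^T$.
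\end{theorem}

One would like to have both conclusions at once, that is, Molcho's statement with the word ``toroidal'' deleted. That statement is false, and so is Theorem \ref{thm:B} in characteristic $p$.

\begin{theorem}\label{thm:C}
Let $k$ be an algebraically closed field.
\begin{enumerate}
\item There is a projective morphism $X\to S=\AA^2_k$, with generic fiber a smooth curve, with the following property. For no stacky modification $\cS'$ is there a modification $\cX'$ of $X^{\cS'}$, weakly semistable over $\cS'$, through which all weakly semistable models over alterations of $S$ factor.
\item If $k$ has characteristic $p>0$, there is a projective morphism $X\to\AA^3_k$, with generic fiber a smooth surface, for which no stacky modification, Deligne--Mumford or not, has the properties of $\cS^\circ$.
\end{enumerate}
\end{theorem}

The first example has $\dim S=2$ and $d=1$, the smallest values that Theorem \ref{thm:A}(2) allows.

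The stack $\cS$ is obtained quickly from two known results: the algebraicity of the stack of branchvarieties \cite{AKn,Lie} and the reduced fiber theorem \cite{BLR,Tem}. The method is the classical one of flattening by the Hilbert scheme; for a related comparison in the toric setting, see \cite{AM}. It does not give $\cS^\circ$, because the families involved are not flat. We instead construct the minimal modification of $S$ over which the fibers, and the ramification divisors of their local projections to $\AA^d$, have limits of the correct dimension. For projective families one may think of these data as the Chow form and the Hurwitz form \cite{Stu}, but we do not assume projectivity. The key statement, Theorem \ref{thm:cycles}, is an algebraic relative of the geometric flattening theorems of Mathieu and Barlet \cite{Mat,Bar}.

\section{The Finite Case}

We start with the models $Y=X^T$, which are finite over $X\times_ST$. We write $\eta=\Spec K$ for the generic point of $S$. Excellent schemes are Noetherian by convention. A modification is a proper birational morphism with reduced source, and an alteration is a test scheme which is proper and generically finite over $S$.

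\subsection{Fiber Products}

The formation of $X^T$ commutes with smooth base change on $T$, so it makes sense for normal stacks as well. Every component of a fiber of $X^T\to T$ has dimension at least $d$, and the smooth locus has relative dimension $d$. Thus $X^T\to T$ is densely smooth exactly when its non-smooth locus has fibers of dimension less than $d$. By properness, this is an open condition on $T$.

\begin{lemma}\label{lem:normal}
Let $T$ be a test scheme, and let $Y\to X\times_ST$ be a finite morphism which is an isomorphism over the generic point of $T$. If an open subset $V\subset Y$ is weakly semistable over $T$, then the natural map $X^T\to Y$ is an isomorphism over $V$.
\end{lemma}

\begin{proof}
The generic fiber of $V$ is normal, and it is dense by flatness. So it suffices to check Serre's criterion at a point $y\in V$ over a non-generic point $t$. Both the dimension and the depth of $\cO_{V,y}$ are the sums of those of $\cO_{T,t}$ and of the reduced ring $\cO_{V_t,y}$. If $\dim\cO_{V,y}=1$, these two rings are a discrete valuation ring and a field, so $\cO_{V,y}$ is regular. Otherwise the depth is at least $2$.
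\end{proof}

\begin{corollary}\label{cor:basechange}
Let $T'\to T$ be a morphism of test schemes over $S$. The finite map $X^{T'}\to X^T\times_TT'$ is an isomorphism over the pullback of the smooth locus of $X^T\to T$. It is an isomorphism everywhere if $X^T\to T$ is weakly semistable. In particular, weak semistability and dense smoothness pass from $X^T$ to $X^{T'}$.
\end{corollary}

\begin{proof}
The scheme $X_\eta\times_KT_\eta$ is normal and flat over $T_\eta$, so $X^T$ agrees with $X\times_ST$ over $\eta$. Hence Lemma \ref{lem:normal} applies to $Y=X^T\times_TT'$.
\end{proof}

Dense smoothness also descends from an arbitrary model, which is the reason for introducing it.

\begin{lemma}\label{lem:models}
If some model $Y\to T$ is densely smooth, then so is $X^T\to T$.
\end{lemma}

\begin{proof}
A generic point $\xi$ of a fiber $X^T_t$ has transcendence degree at least $d$ over $k(t)$, and $Y_t$ has pure dimension $d$. So the points of $Y$ above $\xi$ are generic points of $Y_t$. There are finitely many of them, and $Y\to T$ is smooth at each. Therefore $Y\to X^T$ is finite over a neighborhood of $\xi$. As $X^T$ is normal, it is an isomorphism there.
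\end{proof}

\subsection{Stacky Modifications}

\begin{defn}
Let $P$ be a property of test schemes which is local in the smooth topology. A stacky modification \emph{represents} $P$ if the test schemes which lift to it are exactly those with $P$.
\end{defn}

We say that a stacky modification represents weak semistability, or dense smoothness, when $P$ is the corresponding condition on $X^T\to T$.

\begin{lemma}\label{lem:stacky}
Let $\cS'\to S$ be a stacky modification.
\begin{enumerate}
\item Any two lifts of a test scheme to $\cS'$ are uniquely isomorphic. Hence lifts can be constructed smooth locally, and $\cS'$ is determined by the property it represents.
\item If $T$ lifts to $\cS'$, every model $Y\to T$ factors uniquely through $X^{\cS'}\to\cS'$.
\item Suppose that $\cS'$ is an algebraic space, and that every test scheme with $P$ lifts to it. Let $\{S_\alpha\}$ be an \'etale cover of $\cS'$ by connected affine schemes. If $P$ is representable for test schemes over each $S_\alpha$, say by $\cS_\alpha$, then $P$ is represented by a stack over $\cS'$ whose pullback to $S_\alpha$ is $\cS_\alpha$.
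\end{enumerate}
\end{lemma}

\begin{proof}
The scheme of isomorphisms between two lifts is finite over $T$, and maps isomorphically to $T$ over the generic point. Since $T$ is normal, it has exactly one section. Applying this to smooth charts gives the rest of (1). For (2), the map $X^{\cS'}\times_{\cS'}T\to X\times_ST$ is finite and is an isomorphism on generic fibers. So its source receives a map from $X^T$, and hence from $Y$. That map is unique because $Y$ is reduced with dense generic fiber. For (3), the pullbacks of $\cS_\alpha$ and $\cS_\beta$ to a component of $S_\alpha\times_{\cS'}S_\beta$ represent the same property. By (1) they are isomorphic, uniquely up to a unique $2$-isomorphism, so the $\cS_\alpha$ descend.
\end{proof}

\subsection{The Main Construction}\label{ss:branch}

We use two known theorems. Let $\Br_{X/S}$ be the stack whose objects over an $S$-scheme $T$ are the finite morphisms $Y\to X\times_ST$ with $Y\to T$ finitely presented and weakly semistable. By \cite[Theorem 1.2 and \S3.2]{Lie}, it is algebraic, locally of finite presentation over $S$, and has finite diagonal.

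The reduced fiber theorem, \cite[Theorem $2.1'$]{BLR} and \cite[Theorem 3.5.5]{Tem}, gives an alteration $B\to S$ and a finite morphism $Y\to X\times_SB$ which is an isomorphism on generic fibers, such that $Y\to B$ is weakly semistable. By Lemma \ref{lem:normal}, $Y=X^B$.

\begin{proof}[Proof of Theorem \ref{thm:A}(1)]
Choose a dense open $U\subset S$ over which $X$ is weakly semistable. The objects of $\Br_{X/S}$ over $U$ for which $Y\to X\times_ST$ is an isomorphism form an open substack, isomorphic to $U$. Let $\cS$ be the normalization of its closure. By Lemma \ref{lem:normal}, the tautological family over $\cS$ is $X^{\cS}$, and its pullback along any lift $T\to\cS$ of a test scheme is $X^T$.

Conversely, a weakly semistable $X^T\to T$ defines a map $T\to\Br_{X/S}$ which sends the generic point into $U$. Since $T$ is normal, this map lifts to $\cS$.

In particular $B$ lifts to $\cS$. The lift is dominant, and it is proper because $\cS$ is separated over $S$. So it is surjective, and $\cS$ is quasi-compact and universally closed over $S$. Thus $\cS$ is a stacky modification, and uniqueness of lifts follows from Lemma \ref{lem:stacky}.
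\end{proof}

\begin{example}\label{ex:galois}
Let $X$ be the normalization of $S$ in a product of finite separable extensions of $K$. Let $L$ be the Galois closure of their compositum, $G$ its Galois group, and $S_L$ the normalization of $S$ in $L$. Then $X^T\to T$ is \'etale if and only if $(S_L)^T\to T$ is a $G$-torsor, that is, if and only if $T$ lifts to $[S_L/G]$. So $\cS=[S_L/G]$. In contrast with the toroidal case, $\cS$ need not be tame.
\end{example}

\section{Arbitrary Models}

In this section $S$ is a $\QQ$-scheme, and we prove Theorem \ref{thm:B}. By Lemmas \ref{lem:models} and \ref{lem:stacky}, the task is to represent dense smoothness.

It is not enough to make the family equidimensional and then add a stack structure. For instance, the conics $y^2=sx_0^2+tx_1^2$ form a flat family of double covers of $\PP^1$ over the $(s,t)$-plane, and the branch divisor contains the whole fiber over the origin. No finite base change corrects this. So we must control the limits of ramification divisors as well as those of the fibers. When $X$ is not projective these divisors exist only locally on $X$, and we set up the next subsection accordingly.

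\subsection{Limits of Cycles}

A \emph{system of cycles} of dimension $e$ consists of a finite open cover $X=\bigcup U_j$ and closed subsets $D_j\subset U_{j,\eta}$, each empty or of pure dimension $e$. For a test scheme $T$ with generic point $\eta_T$, let $D_j^T$ be the closure of $D_j\times_\eta\eta_T$ in $U_j\times_ST$. We call $T$ \emph{adapted} if all fibers of all the maps $D_j^T\to T$ have dimension at most $e$.

\begin{lemma}\label{lem:open}
Let $T'\to T$ be a morphism of test schemes over $S$.
\begin{enumerate}
\item If $T$ is adapted, then $D_j^T\to T$ is universally open, its non-empty fibers have pure dimension $e$, and $D_j^{T'}=D_j^T\times_TT'$ as sets.
\item If $T'\to T$ is proper and surjective, then $D_j^{T'}\to D_j^T$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), semicontinuity of fiber dimension shows that $D_j^T\to T$ is equidimensional. As $T$ is normal, it is universally open by Chevalley's criterion \cite[14.4.4]{EGA}. Hence $D_j^T\times_TT'$ is the closure of its generic fiber, which is $D_j\times_\eta\eta_{T'}$. In (2), the map is proper with dense image.
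\end{proof}

We may thus write $D_{j,t}$ for the fiber over a field-valued point $t$ of an adapted scheme, without naming the scheme.

\begin{defn}
A point of $X\times_ST$ lying over $s\in S$ is \emph{moving} if its image in $X_s$ has transcendence degree greater than $e$ over $k(s)$. The system is \emph{coherent} over an adapted scheme $B$ if, for all $i$ and $j$, the sets $D_i^B$ and $D_j^B$ have the same moving points over $U_i\cap U_j$.
\end{defn}

By Lemma \ref{lem:open}(1), coherence passes from $B$ to any test scheme over $B$.

\begin{theorem}\label{thm:cycles}
Suppose that a system of cycles is coherent over some adapted alteration $B\to S$. Then the property of being adapted is represented by an algebraic space.
\end{theorem}

We may assume that $S$ is affine, by Lemma \ref{lem:stacky}(3). Fix an algebraic closure $\overline K$ of $K$ containing $K(B)$. The idea is to record the cycles by finitely many of their $\overline K$-points, chosen so that these points have limits over every adapted base. We first do this near one valuation.

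Let $R$ be a valuation ring of $\overline K$ containing $\cO(S)$, and let $k$ be its residue field, which is algebraically closed. A subscript $k$ denotes base change along $\Spec k\to S$. Every $\overline K$-point $q$ of a proper $S$-scheme specializes under $R$ to a $k$-point $\bar q$. Let $b\in B(k)$ be the specialization of the generic point, and put
\[
\Gamma_j=D_{j,b}\subset U_{j,k}.
\]
A \emph{slice} is a triple $(j,U',\varphi)$, where $U'\subset U_j$ is open and $\varphi\colon U'\to\AA^e_S$ is an $S$-morphism. It \emph{pins} a point $q\in D_j(\overline K)$ if $\bar q$ is an isolated point of $\Gamma_j\cap\varphi^{-1}(0)$ and $\varphi(q)=0$. Since the quasi-finite locus is open, such a $q$ is isolated in $D_j\cap\varphi^{-1}(0)$. So a slice pins only finitely many points.

Consider pairs $(I,L)$, where $I$ is a finite set of points, each pinned by some slice, and $L\subset\overline K$ is a finite extension of $K(B)$ over which they are rational. Write $X^I$ for the fiber power over $S$. Let $W$ and $B'$ be the normalizations in $L$ of the closures of the images of $\Spec L$ in $X^I$ and in $B\times_SX^I$, respectively. We obtain
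\[
\xymatrix{B&B'\ar[l]\ar[r]&W\ar[r]&X^I,}
\]
where $B'\to W$ is proper and birational and $W\to X^I$ is finite. Let $b'\in B'(k)$ and $w\in W(k)$ be the specializations of the generic points.

\begin{lemma}\label{lem:pin}
For a suitable pair $(I,L)$, the fiber of $D_j^W$ over $w$ is $\Gamma_j$ for every $j$.
\end{lemma}

\begin{proof}
Let $E\subset B_k$ be the set of points $c$ with $D_{j,c}=\Gamma_j\otimes k(c)$ for all $j$. It is closed, because both $(D_j^B)_k$ and $\Gamma_j\times B_k$ are open over $B_k$. Let $Z\subset B'_k$ be the connected component through $b'$ of the preimage of $E$. Let $F\subset B'_k$ be the fiber over $w$; it is connected by Zariski's main theorem.

Let $\Theta\subset B_k$ be the image of the union of those irreducible components of $F$ which meet $Z$. This closed set can only shrink when $I$ and $L$ grow. We choose $(I,L)$ so that it is minimal, and claim that $\Theta\subset E$. Granting this, every component of $F$ which meets $Z$ lies in $Z$. Hence $F\subset Z$, and the lemma follows from the surjectivity of $D_j^{B'}\to D_j^W$.

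Suppose then that a generic point $c$ of $\Theta$ lies outside $E$. Let $M_j$ be the union of the components of $D_{j,c}$ which are not contained in $\Gamma_j\otimes k(c)$. It meets $\Gamma_j\otimes k(c)$ in dimension less than $e$. For each $j$ and each component $\Lambda$ of $\Gamma_j$, we choose a slice $(j,U',\varphi)$ such that
\begin{enumerate}[(i)]
\item $\Gamma_j\cap\varphi^{-1}(0)$ has an isolated point on $\Lambda$;
\item $\varphi^{-1}(0)$ does not meet $M_j\cap(\Gamma_j\otimes k(c))$.
\end{enumerate}
To find one, take an affine $U'$ meeting $\Lambda$, take $e$ functions on $U'$ which are algebraically independent on $\Lambda$, and translate them by a general point of $\QQ^e$. This works because $\QQ^e$ is dense in affine space over any field of characteristic $0$.

Enlarge $I$ by the points which these slices pin. Enlarge $L$ so that all isolated points of the corresponding sets $D_j\cap\varphi^{-1}(0)$ are $L$-rational. By minimality $\Theta$ is unchanged. So there is a component $C$ of the new $F$ which contains a point $z\in Z(k)$, and whose generic point $c'$ maps to $c$.

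\emph{Some component moves and has a limit.} First, some $M_j$ is non-empty. Otherwise each $D_{j,c'}$ equals $\Gamma'_j\otimes k(c')$, for a union $\Gamma_j'$ of components of $\Gamma_j$. By universal openness, the part of $D_j^{B'}$ over $C$ is then $\Gamma'_j\times C$. Its fiber at $z$ gives $\Gamma'_j=\Gamma_j$, so that $c\in E$.

Let $\mu$ be a generic point of a non-empty $M_j\otimes k(c')$, and let $M$ be its closure in $X_k\times C$. The image of $M$ in $X_k$ has dimension greater than $e$. Indeed, otherwise $M$ is the product of that image with $C$, and the fiber at $z$ shows that $\mu\in\Gamma_j\otimes k(c')$. So $\mu$ is moving.

Since $X$ is proper, the fiber $M_z$ is non-empty, and so meets some $U_i$. Then $\mu$ lies over $U_i$, and by coherence it is a generic point of $M_i\otimes k(c')$. We may therefore assume $i=j$. The components of $M_z\cap U_{j,k}$ have dimension at least $e$ and lie in $\Gamma_j$. Thus $M_z$ contains a component $\Lambda$ of $\Gamma_j$. Let $(j,U',\varphi)$ be the slice chosen for $\Lambda$, and let $x\in\Lambda$ be a point as in (i).

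\emph{The slice detects the motion.} The set $M\cap\varphi^{-1}(0)$ has dimension at least $\dim C$ at $(x,z)$, and it is quasi-finite over $C$ there. So $(x,z)$ is a specialization of a point $y\in M\cap\varphi^{-1}(0)$ over $c'$. By (ii),
\[
y\notin\Gamma_j\otimes k(c').
\]
The set $D_j^{B'}\cap\varphi^{-1}(0)$ is quasi-finite over $B'$ at the image of $(x,z)$, hence at the image $y_0$ of $y$. Let $c_0\in B'$ be the image of $y_0$. By the dimension formula, the local ring of $D_j^{B'}$ at $y_0$ has dimension $\dim\cO_{B',c_0}+e$. Imposing the $e$ equations $\varphi=0$ leaves dimension at least $\dim\cO_{B',c_0}$. So some component of $D_j^{B'}\cap\varphi^{-1}(0)$ through $y_0$ dominates $B'$. Its generic point is an isolated point of $D_j\cap\varphi^{-1}(0)$ over $L$, and so is an $L$-point $q$.

Let $Q$ be the closure of $q$ in $X\times_SB'$. Then $Q_k$ contains $y$ and $(x,z)$. The map $Q\to B'$ is proper and birational, so it has geometrically connected fibers. Hence the part $Q_Z$ of $Q_k$ over $Z$ is connected. Over $U'$, the set $Q_Z$ lies in $(\Gamma_j\cap\varphi^{-1}(0))\times Z$. So its intersection with $\{x\}\times Z$ is open, closed and non-empty, and therefore $Q_Z\subset\{x\}\times Z$.

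Looking over $b'$, we find $\bar q=x$. Thus our slice pins $q$, and $q\in I$. But then $Q$ is the graph of a morphism $B'\to W\to X$, which is constant on $F$ with value $x$. This gives $y\in\{x\}\times C$, a contradiction.
\end{proof}

Let $V$ be an adapted test scheme, separated and of finite type over $S$, whose function field is a finite extension of $K$ in $\overline K$. We call $V$ \emph{rigid} if, for every adapted $T$, each irreducible component of $T\times_SV$ which dominates $T$ is quasi-finite over $T$.

\begin{lemma}\label{lem:rigid}
For $(I,L)$ as in Lemma \ref{lem:pin}, the center of $R$ on $W$ has a rigid open neighborhood.
\end{lemma}

\begin{proof}
Let $\Sigma_j\subset D_j^W$ be the union of the components of dimension greater than $e$ of the fibers over $W$. It is closed in $U_j\times_SW$, by semicontinuity. The generic point of such a component is moving, and it lifts to a moving point of $D_j^{B'}$. By coherence, $\Sigma_i$ and $\Sigma_j$ therefore agree over $U_i\cap U_j$. So $\bigcup\Sigma_j$ is closed in $X\times_SW$, and its image in $W$ is closed. The complement $V$ of this image is adapted, and it contains the center of $R$ by Lemma \ref{lem:pin}.

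Each $q\in I$ defines a morphism $q\colon W\to X$. Let $(j,U',\varphi)$ be a slice which pins it. After shrinking $V$ around the center, the graph of $q|_V$ lies in the quasi-finite locus of $D_j^V\cap\varphi^{-1}(0)\to V$, for every $q\in I$.

Now let $T$ be adapted, and let $T'$ be the normalization of a component of $T\times_SV$ which dominates $T$. Consider a geometric point of $T'$, with images $t$ in $T$ and $v$ in $V$. By Lemma \ref{lem:open}(1), $D_{j,t}=D_{j,v}$. So $q(v)$ is one of the finitely many isolated points of $D_{j,t}\cap\varphi^{-1}(0)$. As $T'\to T\times_SX^I$ is quasi-finite, so is $T'\to T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cycles}]
The Riemann--Zariski space of valuation rings of $\overline K$ containing $\cO(S)$ is quasi-compact. By Lemma \ref{lem:rigid}, there are thus finitely many rigid schemes $V_\alpha$ such that every such valuation ring has a center on one of them. Rigidity is preserved by normalization in a finite extension. So we may assume that all the $V_\alpha$ have the same function field $L$, Galois over $K$ with group $G$. Adding conjugates, we may assume that $G$ permutes them.

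Let $V_{\alpha\beta}$ be the normalized closure of the diagonal point $\Spec L$ in $V_\alpha\times_SV_\beta$. Its two projections are quasi-finite, separated and birational, so they are open immersions. The $V_\alpha$ therefore glue to a separated rigid scheme $V$, with an action of $G$. It is proper over $S$ by the valuative criterion. The quotient $V/G$ is a normal algebraic space, proper and birational over $S$.

Suppose that $T$ is adapted. A component of $T\times_SV$ which dominates $T$ is finite over $T$. Its image in $T\times_S(V/G)$ is finite and birational over $T$, so it is the graph of a lift $T\to V/G$. Conversely, if $T$ lifts to $V/G$, then some finite normal cover of $T$ maps to $V$. This cover is adapted by Lemma \ref{lem:open}(1), and then so is $T$ by Lemma \ref{lem:open}(2).
\end{proof}

\subsection{The Main Construction}

We apply Theorem \ref{thm:cycles} twice and then add a stack structure. We will use purity of the branch locus \cite[Tag 0BMB]{Stacks}: for a generically \'etale quasi-finite morphism from a normal scheme to a regular scheme, the non-\'etale locus is empty or of pure codimension one.

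\begin{theorem}\label{thm:dense}
If $S$ is a $\QQ$-scheme, then dense smoothness is represented by a Deligne--Mumford stack.
\end{theorem}

\begin{proof}
\emph{Step 1: the fibers.} Take the system with $U_1=X$, $D_1=X_\eta$ and $e=d$. A test scheme $T$ is adapted exactly when the fibers of $X^T\to T$ have dimension $d$, which holds if $X^T\to T$ is densely smooth. The reduced fiber theorem gives an adapted alteration, and coherence is automatic. By Theorem \ref{thm:cycles} and Lemma \ref{lem:stacky}(3), we may replace $S$ by an affine \'etale chart of the representing space, and $X$ by its normalized pullback. So we may assume that $X=X^S$ and that its fibers have pure dimension $d$.

\emph{Step 2: the ramification.} Cover $X$ by finitely many open sets $U_j$ with quasi-finite morphisms $\pi_j\colon U_j\to\AA^d_S$ \cite[Tag 00QE]{Stacks}. Let $D_j\subset U_{j,\eta}$ be the non-\'etale locus of $\pi_j$ on the generic fiber. If $d=0$ it is empty, and we go to Step 3. Otherwise, by purity, we have a system of cycles of dimension $e=d-1$.

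For a test scheme $T$, let $R_j^T$ be the locus where the preimage of $U_j$ in $X^T$ is not \'etale over $\AA^d_T$. Its image in $U_j\times_ST$ is closed and contains $D_j^T$. If $X^T\to T$ is densely smooth, then $R_j^T$ contains no generic point of a fiber, because the characteristic is $0$. So such a $T$ is adapted.

Choose an alteration $B$ with $Y=X^B$ weakly semistable over $B$. It is adapted, and we check that the system is coherent over it. We first show that $D_j^B$ is the whole image of $R_j^B$. Let $y\in R_j^B$ lie over a non-generic point $c\in B$, and choose a discrete valuation ring $O$ of $K(B)$ centered at $c$. The pullback $Y_O$ is normal by Corollary \ref{cor:basechange}. Since $Y$ is flat over $B$, being \'etale over $\AA^d$ is a condition on fibers. So $y$ lifts to a point where $Y_O$ is not \'etale over $\AA^d_O$. By purity this point lies on a divisor in the non-\'etale locus. That divisor is not a component of the reduced closed fiber, so it meets the generic fiber. Hence $y$ maps into $D_j^B$.

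Now let $y\in Y_c$ lie above a moving point over $U_i\cap U_j$, and let $s\in S$ be the image of $c$. The image of $y$ in $X_s$ is a generic point of $X_s$. Both $\pi_i$ and $\pi_j$ are \'etale on $(X_s)_\red$ at that point. So each of the conditions $y\in R_i^B$ and $y\in R_j^B$ says that
\[
Y_c\longrightarrow (X_s)_\red\otimes_{k(s)}k(c)
\]
is not \'etale at $y$. This proves coherence.

As in Step 1, we now replace $S$ by a chart of the representing space, $X$ by its normalized pullback, and the $U_j$ by their preimages. So we may assume that the fibers of the $D_j^S$ have dimension less than $d$.

\emph{Step 3: the stack structure.} The open set $\bigcup_j(U_j- D_j^S)$ is now dense in every fiber of $X\to S$. Let $S^{\rm sh}$ be the strict henselization of $S$ at a point, with closed point $\bar s$ and generic point $\eta'$. On each irreducible component of $X_{\bar s}$, choose a closed point $x_i$ which lies in some $U_j-D_j^S$.

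Let $X_i$ and $P_i$ be the strict henselizations of $X$ at $x_i$ and of $\AA^d_S$ at $\pi_j(x_i)$. The map $X_i\to P_i$ is finite, and it is \'etale over $\eta'$ because $x_i\notin D_j^S$. By the local asphericity of smooth morphisms in characteristic $0$ \cite[XV, Th\'eor\`eme 2.1]{SGA4}, the geometric generic fiber of $P_i\to S^{\rm sh}$ is connected and has no non-trivial finite \'etale covers. Therefore, over $\eta'$, the cover $X_i\to P_i$ is pulled back from a finite extension of $k(\eta')$. Let $S_i$ be the normalization of $S^{\rm sh}$ in this extension. Then
\[
X_i\cong P_i\times_{S^{\rm sh}}S_i,
\]
since both sides are normal, finite over $P_i$, and generically equal.

We spread this out. After replacing $S$ by an \'etale neighborhood of $\bar s$, we have finite normal covers $S_i\to S$, each with a single point over $\bar s$, together with \'etale neighborhoods $\Omega_i\to X$ of the $x_i$ and smooth $S$-morphisms $\Omega_i\to S_i$. Since $S_i$ and $X$ are proper over $S$, we can shrink $S$ so that each $\Omega_i\to S_i$ is surjective, and so that the union of the images of the $\Omega_i$ is dense in every fiber of $X\to S$.

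Normalization commutes with smooth base change. So for every test scheme $T$ we have
\[
\Omega_i\times_XX^T=\Omega_i\times_{S_i}(S_i)^T.
\]
These schemes are \'etale over $X^T$, and their images together are dense in every fiber. They are also smooth and surjective over the finite $T$-schemes $(S_i)^T$. It follows that $X^T\to T$ is densely smooth if and only if every $(S_i)^T\to T$ is \'etale. By Example \ref{ex:galois}, this condition is represented by a Deligne--Mumford stack $[S_L/G]$. These stacks glue, by Lemma \ref{lem:stacky}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\cS^\circ$ be the stack of Theorem \ref{thm:dense}. Its connected affine smooth charts are test schemes which lift to it, so $\cX^\circ\to\cS^\circ$ is densely smooth. If $Y\to T$ is a densely smooth model, then $T$ lifts to $\cS^\circ$ by Lemma \ref{lem:models}. Lemma \ref{lem:stacky} then gives the unique factorization. Finally, $\cX^\circ\times_{\cS^\circ}T\to T$ is densely smooth by base change, so its generic fiber is dense in it. It is finite over $X\times_ST$, so its normalization is $X^T$.
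\end{proof}

\section{Comparing the Two Reductions}

We return to arbitrary characteristic. By Lemmas \ref{lem:models} and \ref{lem:stacky}, the universal property in Theorem \ref{thm:A}(2) holds as soon as every densely smooth $X^T\to T$ is weakly semistable. We verify this in the three cases, and then prove Theorem \ref{thm:C}.

\subsection{Weakly Normal Fibers}

Recall that a reduced scheme is weakly normal if every finite birational universal homeomorphism onto it, with reduced source, is an isomorphism. Normal varieties, nodal curves and normal crossings varieties are weakly normal and $S_2$.

\begin{proof}[Proof of Theorem \ref{thm:A}(2), cases (b) and (c)]
Let $X^T\to T$ be densely smooth, with smooth locus $V$. Apply \S\ref{ss:branch} to $X^T\to T$. We get a stacky modification $\cT\to T$, finite over $\Br_{X^T/T}$, and we must show that $\cT=T$.

A geometric point of $\cT$ over a geometric point $t$ of $T$ gives a finite map $\Gamma'\to\Gamma=(X^T_t)_\red$, with $\Gamma'$ reduced of pure dimension $d$. By Corollary \ref{cor:basechange}, this map is an isomorphism over $V_t$. So $V_t$ is schematically dense in $\Gamma'$, and the automorphism group scheme of $\Gamma'$ over $\Gamma$ is trivial. Thus $\cT$ is an algebraic space. As $T$ is normal, it remains to show that $\cT\to T$ is quasi-finite.

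Let $T'$ be the normalization of a component of $T\times_SB$ which dominates $T$. Then $X^{T'}=X^B\times_BT'$ is weakly semistable over $T'$, so $T'$ maps onto $\cT$. In case (c), $T'$ is finite over $T$, and we are done. In case (b), we see that every $\Gamma'$ is weakly normal and $S_2$. We show that, for fixed $t$, there are only finitely many such $\Gamma'$.

Let $\Gamma^\nu$ be the normalization of $\Gamma$. Then $\Gamma'$ corresponds to a sheaf of algebras $\cO_\Gamma\subset\cA\subset\cO_{\Gamma^\nu}$. By the $S_2$ condition, $\cA$ is determined by its stalks at the finitely many codimension one points $\delta$ of $\Gamma$ outside $V_t$. Let $J$ be the Jacobson radical of $\cO_{\Gamma^\nu,\delta}$, and put $A=\cO_{\Gamma^\nu,\delta}/J$.

The extension $\cA_\delta\subset\cA_\delta+J$ is a birational universal homeomorphism, so $J\subset\cA_\delta$. For the same reason, in characteristic $p$, the $k(\delta)$-algebra $\cA_\delta/J$ contains every element of $A$ whose $p$-th power it contains. Hence $\cA_\delta/J$ is determined by its intersection with the maximal \'etale $k(\delta)$-subalgebra of $A$. A finite \'etale algebra has only finitely many subalgebras, which completes the proof.
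\end{proof}

\subsection{The Toroidal Case}

Let $X\to S$ be a proper surjective log smooth morphism of toroidal embeddings, as in \cite{Mol}. Its generic fiber is geometrically normal, being log smooth over a field. Let $f\colon C(X)\to C(S)$ be the map of cone complexes. We write $\sigma^\circ$ and $N_\sigma$ for the interior and the lattice of a cone $\sigma$.

We recall what we need from \cite[\S3]{Mol}. For $w\in C(S)$, let $N_0(w)$ be the set of cones $\sigma$ of $C(X)$ on which $f$ is injective and for which $w\in f(\sigma^\circ)$. The loci where $N_0$ is constant are the interiors of the cones $\kappa$ of a subdivision of $C(S)$. Give $\kappa$ the lattice generated by $\bigcap_{\sigma\in N_0(\kappa)}f(\sigma\cap N_\sigma)$. This stacky subdivision defines a stacky modification $\cS_\tor$. The family $\cX_\tor=X^{\cS_\tor}$ has cones $\sigma\cap f^{-1}(\kappa)$, and it is log smooth and weakly semistable over $\cS_\tor$. A morphism from a toroidal embedding to $S$ lifts to $\cS_\tor$ if its map of cone complexes factors through the stacky subdivision.

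\begin{lemma}\label{lem:cones}
Let $\kappa$ be a cone of the subdivision, and write $N_0(\kappa)=\{\sigma_1,\dots,\sigma_n\}$.
\begin{enumerate}
\item Take any fiber of $\cX_\tor$ over the stratum of $\kappa$. The strata of $X$ to which its generic points map are exactly those of $\sigma_1,\dots,\sigma_n$.
\item We have $\kappa=\bigcap_i f(\sigma_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
No $\sigma_i$ is a proper face of another, since $f$ is injective on each and their interiors have overlapping images. The strata of $\cX_\tor$ over the stratum of $\kappa$ correspond to the cones $\sigma$ with $\kappa^\circ\subset f(\sigma^\circ)$. Each dominates the stratum of $\kappa$, with fibers of pure dimension $d-\dim\sigma+\dim f(\sigma)$. So the generic points of the fibers lie in the strata given by the $\sigma_i$.

Let $\kappa$ be a face of $\kappa'$. By properness, the closure of the stratum given by $\sigma_i$ contains a component of every fiber over the stratum of $\kappa'$. The generic point of that component lies in the stratum given by some $\sigma'\in N_0(\kappa')$, and $\sigma_i$ is a face of $\sigma'$. Taking $\kappa'=\kappa$, we get $\sigma'=\sigma_i$, which proves (1).

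We have also shown that each cone of $N_0(\kappa)$ is a face of a cone of $N_0(\kappa')$. Conversely, each $\sigma'\in N_0(\kappa')$ has a face in $N_0(\kappa)$, because $\kappa\subset f(\sigma')$. So if either of the sets $N_0(\kappa)$ and $N_0(\kappa')$ contains the other, they are equal.

Now join a point of $\kappa^\circ$ to any point of $\bigcap f(\sigma_i^\circ)$ by a segment. By convexity, $N_0$ contains $N_0(\kappa)$ all along it. The segment passes through the interiors of finitely many cones, and of any two consecutive ones, one is a face of the other. Hence $N_0$ is constant along the segment. So $\kappa^\circ=\bigcap f(\sigma_i^\circ)$, and (2) follows by taking closures.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(2), case (a)]
If $T$ lifts to $\cS_\tor$, then $X^T\to T$ is weakly semistable by Lemma \ref{lem:normal}. We show conversely that $T$ lifts to $\cS_\tor$ whenever $X^T\to T$ is densely smooth. It follows that $\cS_\tor$ represents both properties, and hence equals $\cS$.

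The question is \'etale local near a point $t\in T$. Choose a point over $t$ in a smooth chart $T'$ of the normalized main component of $T\times_S\cS_\tor$. Let $\kappa$ be the cone of the stratum to which it maps, and let $\sigma_1,\dots,\sigma_n$ be as above. By Corollary \ref{cor:basechange} for $T'\to T$, and Lemma \ref{lem:cones}(1), there is for each $i$ a generic point of $X^T_t$ which maps to the stratum of $\sigma_i$. The map $X^T\to T$ is smooth at these points, so it has \'etale local sections through general points of their closures. We may thus assume that there are $S$-morphisms $\tau_i\colon T\to X$, with $\tau_i(t)$ in the stratum of $\sigma_i$.

The generic point of $T$ goes under $\tau_i$ to the stratum of a face of $\sigma_i$ which $f$ contracts to $0$. As $f$ is injective on $\sigma_i$, this is the open stratum.

Let $P$ be the $n$-fold fiber power of $X$ over $S$ in the category of fine saturated log schemes. It is toroidal, it is finite over the schematic fiber power, and it agrees with the latter over the product of the open strata. Since $T$ is normal, $(\tau_1,\dots,\tau_n)$ lifts to a map $T\to P$.

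Let $\rho$ be the cone of the stratum of $P$ which contains the image of $t$. The $i$-th projection maps $\rho$ to $\sigma_i$. By Lemma \ref{lem:cones}(2), the image of $\rho$ in $C(S)$ lies in $\kappa$, and its lattice points map into $\bigcap f(\sigma_i\cap N_{\sigma_i})$. So the open subset of $P$ formed by the strata of the faces of $\rho$ lifts to $\cS_\tor$. Hence so does a neighborhood of $t$.
\end{proof}

\subsection{Counterexamples}

The first example uses a phenomenon familiar from stable maps of genus one: direct images fail to be locally free when an elliptic component is contracted. See for instance \cite{HL}.

\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
Let $E\subset\PP^2$ be a smooth cubic. Choose linear coordinates $\ell_0,\ell_1,\ell_2$ such that $\ell_0$ has simple zeros on $E$. Put $S=\Spec k[s,t]$, and define
\[
Y=\{x_1\ell_0+x_0(s\ell_1+t\ell_2)=0\}\subset E\times\PP^1\times S.
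\]
Each geometric fiber is a divisor in $E\times\PP^1$. It consists of the graph of a map $E\to\PP^1$, together with a copy of $\PP^1$, of multiplicity one, at each common zero of $\ell_0$ and $s\ell_1+t\ell_2$. So $Y\to S$ is weakly semistable. Its generic fiber is $E_K$, and $Y$ is normal by the proof of Lemma \ref{lem:normal}.

Let $X$ be the Stein factorization of $g\colon Y\to\PP^1\times S$. Then $X=X^S$ has generic fiber $E_K$, and $Y\to S$ is a weakly semistable model of it.

We claim that $X\to S$ is not weakly semistable. Work on the chart $\AA^3=\Spec k[x,s,t]$, where $x=x_1/x_0$. The resolution of $\cO_Y$ by its equation gives an exact sequence
\[
0\to\cO\to g_*\cO_Y\to H^1(E,\cO_E(-1))\otimes\cO\to H^1(E,\cO_E)\otimes\cO.
\]
By Serre duality, the last map is $(x,s,t)\colon\cO^3\to\cO$. If $X$ were a flat family of reduced curves over $S$, it would be Cohen--Macaulay. Then $g_*\cO_Y$ and $g_*\cO_Y/\cO$ would be locally free. The residue field of the origin of $\AA^3$ would thus have projective dimension at most $2$, which is false.

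Suppose now that $\cX'\to\cS'$ is as in the statement. Since $Y\to S$ factors through it, every test scheme lifts to $\cS'$, and so $\cS'=S$. Choose an alteration $B$ with $X^B\to B$ weakly semistable. The finite map $X^B\to X\times_SB$ factors through $\cX'\times_SB$. The latter is flat over $B$ and has the same generic fiber as $X^B$, so $X^B$ surjects onto it. Therefore $\cX'\to X$ is finite and birational, and $\cX'=X$. This contradicts the claim.
\end{proof}

In the second example, a single finite stabilizer would have to contain copies of $\mu_p$ which generate an infinite group.

\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
Let $S=\Spec k[u,v_1,v_2]$, and put $t_i=v_i/u$ and $n=p+1$. Define automorphisms of the affine plane over $k[u^{\pm1},v_1,v_2]$ by
\[
\beta_t(x)=\bigl(x_1+t_1x_2^n,\ x_2+t_2(x_1+t_1x_2^n)^n\bigr),\qquad \Phi=(u\beta_{t,1},\beta_{t,2}).
\]
Fix $m$ with $pm\ge n^2$, and a large integer $N$. Consider the equations
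\begin{equation}\label{eq:surface}
y_i^p=\Phi_i(x)+u^NG_i(x,y),\qquad G_i=a_{i1}(x)y_1+a_{i2}(x)y_2+b_i(x),\qquad i=1,2,
\end{equation}
where $a_{ij},b_i\in k[x_1,x_2]$ are general polynomials of degrees $(p-1)m$ and $pm$. They define a surface in the total space of $\cO(m)^{\oplus2}$ over $\PP^2_K$, finite of degree $p^2$ over $\PP^2_K$.

The possible $G_i$ realize all $1$-jets at each point of this fourfold. So being singular at a given point is a condition of codimension $5$ on $(G_1,G_2)$, and the surface is smooth. Let $X$ be the normalization of $\PP^2_S$ in it. Suppose that a stacky modification $\cS^\circ$ has the properties of Theorem \ref{thm:B}. By Corollary \ref{cor:basechange}, it represents dense smoothness.

\emph{The stack $\cS^\circ$ has one point over the origin.} Let $T_0=\Spec k[r,w_1,w_2]$, with $u=r^p$ and $v_i=w_i^p$. Let $\Psi$ be obtained from $\Phi$ by replacing $u,v_i$ with $r,w_i$. Then $\Psi(z)^p=\Phi(z^p)$, where powers are taken coordinatewise. Substitute $y=\Psi(z)$ in \eqref{eq:surface} and apply $\Phi^{-1}$. If $N$ is large enough, independently of the $G_i$, the equations become
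\[
z_i^p=x_i+rH_i,\qquad H_i\in k[r,w_1,w_2][x,z].
\]
They define a complete intersection over $\AA^2\times T_0$ whose fibers all have length $p^2$, both for $r\ne0$ and for $r=0$. It is therefore flat, and it is finite by \cite[II, Lemme 1.19]{DR}. It is smooth over $T_0$ along $r=0$, so it agrees with $X^{T_0}$ there.

Hence $X^{T_0}\to T_0$ is densely smooth near the origin. So, over a neighborhood of the origin of $S$, we get a map $T_0\to\cS^\circ$. It is proper and dominant, hence surjective. Thus $\cS^\circ$ has a single $k$-point $o$ over the origin.

The smooth locus of $X^{\cS^\circ}\to\cS^\circ$ meets the fiber over $o$ in a variety with function field $k(z_1,z_2)$, where $z_i^p=x_i$. The finite group scheme $\operatorname{Aut}(o)$ acts on this variety. The image $\mathfrak h$ of its Lie algebra in the derivations of $k(z_1,z_2)$ is finite dimensional over $k$, and it is closed under brackets and $p$-th powers.

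\emph{The algebra $\mathfrak h$ is too large.} Let $T_1=\Spec k[r,t_1,t_2]$, with $u=r^p$ and $v_i=r^pt_i$. Setting $y_1=ry_1'$ and $y_2=y_2'$ turns \eqref{eq:surface} into
\[
(y_1')^p=\beta_{t,1}(x)+u^{N-1}G_1,\qquad (y_2')^p=\beta_{t,2}(x)+u^NG_2.
\]
This scheme is finite and flat over $\AA^2\times T_1$, and smooth over $T_1$ along $r=0$. The group $\mu_p$ acts on it over $X$, with weight $1$ on $r$ and weight $-1$ on $y_1'$. So the normalized pullback of $X$ to the smooth stack $[T_1/\mu_p]$ is densely smooth near $r=0$. By Lemma \ref{lem:stacky}(1), a neighborhood of $r=0$ in this stack maps to $\cS^\circ$.

For $\tau\in k^2$, the point $r=0$, $t=\tau^p$ maps to $o$, and gives a homomorphism $\mu_p\to\operatorname{Aut}(o)$. By Corollary \ref{cor:basechange}, the function fields of the fibers over the two points are identified, equivariantly and over $k(x_1,x_2)$. These fields are purely inseparable over $k(x_1,x_2)$, so the identification must be $y'=\beta_\tau(z)$. Thus $\mathfrak h$ contains the derivation $y_1'\,\partial/\partial y_1'$. For $\tau=(0,0)$, $(1,0)$ and $(0,1)$, and with $\partial_i=\partial/\partial z_i$, this derivation is
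\[
z_1\partial_1,\qquad (z_1+z_2^n)\partial_1,\qquad z_1\partial_1-z_1^n\partial_2.
\]
So $\mathfrak h$ contains $z_2^n\partial_1$ and $z_1^n\partial_2$, and also their bracket $x_1x_2\,\theta$, where $\theta=z_2\partial_2-z_1\partial_1$. We have $\theta^p=\theta$ and $\theta(x_1x_2)=0$. Taking repeated $p$-th powers, we find $(x_1x_2)^{p^j}\theta\in\mathfrak h$ for all $j\ge0$. These elements are linearly independent over $k$, a contradiction.
\end{proof}

\subsection{Generalizations}

Let $S'\to S$ be smooth, with $S'$ connected and quasi-compact. For test schemes over $S'$, the stacks $\cS\times_SS'$ and $\cS^\circ\times_SS'$ represent weak semistability and dense smoothness. So both constructions commute with smooth base change, by Lemma \ref{lem:stacky}(1). For the same reason, they are equivariant for all automorphisms of $X\to S$. By descent, Theorems \ref{thm:A}(1) and \ref{thm:B} therefore remain valid when $S$ is a normal integral excellent algebraic stack and $X\to S$ is representable by schemes.

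In characteristic $0$ there is a canonical map $\cS\to\cS^\circ$. It is an isomorphism in the cases listed in Theorem \ref{thm:A}(2), while in the first counterexample $\cS^\circ=S$ and $\cS\ne S$. In characteristic $p$, the obstruction we found is infinitesimal, and it concerns only the stack structure. We do not know whether the weaker property of becoming densely smooth after a finite cover of $T$ is always represented by an algebraic space.

\end{document}
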